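\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{propo}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rema}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sign}{sign}

\title[Layer solutions on the line]{Layer solutions for fractional Laplacians on the line: a short proof of existence and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the equation $(-\partial_{xx})^s v+G'(v)=0$ in $\R$, with $0<s<1$. Cabr\'e and Sire proved that it has an increasing solution with limits $\pm1$ at $\pm\infty$ exactly when $G'(\pm1)=0$ and $G>G(-1)=G(1)$ in $(-1,1)$, and that this solution is unique up to translations if $G''(\pm1)>0$.

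We give a short proof of their theorem, based on one identity for the inverse function of the solution. It uses no extension problem, energy minimization, barriers, or sliding. It applies whenever $G'$ is Lipschitz, and it gives uniqueness with no assumption on $G''$. We also recover the decay of the solution at nondegenerate wells.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{problem}
(-\partial_{xx})^s v=f(v)\quad\text{in }\R,
\end{equation}
with $s\in(0,1)$. We abbreviate $L=(-\partial_{xx})^s$, so that
\begin{equation}\label{defL}
Lv=\lim_{\delta\downarrow0}L_\delta v,\qquad
L_\delta v(x)=C_s\int_{|x-y|>\delta}\frac{v(x)-v(y)}{|x-y|^{1+2s}}\,dy,
\end{equation}
with $C_s>0$ chosen so that $L$ has symbol $|\xi|^{2s}$. We are interested in \emph{layer solutions}, which increase from $-1$ to $1$. The basic result about them is due to Cabr\'e and Sire. The case $s=1/2$ had been settled by Cabr\'e and Sol\`a-Morales \cite{CSM}.

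\begin{theorem}[{\cite[Theorem 2.4]{CS2}}]\label{thmCS}
Suppose that $f\in C^{1,\gamma}(\R)$ with $\gamma>\max(0,1-2s)$, and that $G'=-f$. Equation \eqref{problem} has a solution with $v'>0$ and $v(\pm\infty)=\pm1$ if and only if
\begin{equation}\label{condG}
G'(-1)=G'(1)=0\quad\text{and}\quad G>G(-1)=G(1)\ \text{ in }(-1,1).
\end{equation}
When $f'(\pm1)<0$, any two such solutions are translates of each other. If moreover $f$ is odd, they are odd about some point.
\end{theorem}

The original proof takes place in a half-plane, through the Caffarelli--Silvestre extension. The necessity of \eqref{condG} comes from a Hamiltonian identity and a Modica-type estimate for the extended problem \cite{CS1}. Existence is obtained from minimizers in large rectangles, by means of energy bounds, the sliding method, and comparison with competitors. Uniqueness comes from sliding again.

Palatucci, Savin, and Valdinoci \cite{PSV} avoid the extension by minimizing the nonlocal energy on long intervals. They obtain existence and uniqueness when $G''(\pm1)>0$. Their method was adapted to other kernels in \cite{CP}, and in \cite{DDPV} to degenerate wells near which $G''$ lies between two positive powers of the distance to the well.

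Our proof takes the value of $v$ as the independent variable. If $X=v^{-1}$, integrating \eqref{problem} with respect to this variable gives
\begin{equation}\label{ham}
G(r)-G(-1)=\frac{C_s}{2s}\int_{-1}^r\int_r^1\frac{db\,da}{(X(b)-X(a))^{2s}}
\qquad\text{for }-1\le r\le1.
\end{equation}
The right-hand side is positive for $|r|<1$ and zero for $r=1$, which is the second condition in \eqref{condG}. Integrating instead over the set where one inverse function exceeds another gives uniqueness. For existence we add to \eqref{problem} a slowly varying term which forces the limits $\pm1$, so that monotone iteration produces a solution. The added term turns \eqref{ham} into an inequality with the sign ``$\le$''. This prevents the transition from splitting or flattening when the term is removed.

Several of these ideas have a history. For integrable kernels, Alberti and Bellettini \cite{AB} discovered that the energy is a convex functional of the inverse function. Uniqueness results in that setting are due to Alberti \cite{A} and to Carlen, Carvalho, Esposito, Lebowitz, and Marra \cite{CCELM}, who deduce from strict convexity that monotone critical points are unique up to translations. These are the works closest to ours in method. Formally, \eqref{ham} is the integrated Euler--Lagrange equation of their functional. Our uniqueness proof is a first-order form of their convexity argument, arranged so that no energy has to be finite (for $s\le1/2$ the energy of a layer is infinite).

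Identities of the same kind as \eqref{ham} are known for convolution equations; see \cite{BS}, and \cite{KRU}, where one is used in the construction of monotone fronts. Monotone iteration is classical; see \cite{CW} for a fractional instance. So is the pinning of a front by a slowly varying medium at the place where the wells balance; see \cite{AMP}. What we add is the existence argument of Section~\ref{secexist}, and the observation that the three parts of Theorem~\ref{thmCS} all follow from Lemma~\ref{key} below.

\section{Results}

From now on $f$ is a Lipschitz function on $[-1,1]$ and $G'=-f$. We denote by $C^{1,s}(\R)$ the space of bounded functions whose derivative is bounded and uniformly $s$-H\"older continuous.

\begin{defi}\label{deflayer}
a) A \emph{layer solution} of \eqref{problem} is a continuous nondecreasing function $v$ with $v(\pm\infty)=\pm1$ such that $\int v\,L\varphi=\int f(v)\varphi$ for all $\varphi\in C_c^\infty(\R)$.

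b) A \emph{profile} is a function $v\in C^{1,s}(\R)$ with $v'>0$ in $\R$ and $v(\pm\infty)=\pm1$. It need not solve any equation.
\end{defi}

Classical solutions as in Theorem~\ref{thmCS} are layer solutions in this sense. Hence the following result contains Theorem~\ref{thmCS}.

\begin{theorem}\label{main}
Let $s\in(0,1)$ and let $f$ be Lipschitz in $[-1,1]$. Then:

{\rm a)} Every layer solution of \eqref{problem} is a profile, solves \eqref{problem} at every point, and satisfies \eqref{ham}.

{\rm b)} A layer solution exists if and only if \eqref{condG} holds.

{\rm c)} Any two layer solutions are translates of each other. In particular, if $f$ is odd and $v$ is a layer solution, then $v(x_0+x)=-v(x_0-x)$ for some $x_0\in\R$ and all $x\in\R$.
\end{theorem}

\begin{rema}
It is noted in \cite{CS2} that, for uniqueness, the sliding method only needs $f$ to be Lipschitz and nonincreasing near $\pm1$. Part c) needs no monotonicity, so $G''$ may change sign infinitely often near the wells. We do not know an earlier statement of this for the fractional Laplacian.
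\end{rema}

The same tools give the decay estimates of \cite[Theorem 2.7]{CS2} in a few lines. Here $A\asymp B$ means that $A/B$ lies between two positive constants.

\begin{theorem}\label{asymp}
Let $f\in C^1([-1,1])$ with $f'(\pm1)<0$, and let $v$ be a layer solution of \eqref{problem}. Then
$$
v'(x)\asymp|x|^{-1-2s}\quad\text{and}\quad|v(x)-\sign x|\asymp|x|^{-2s}\qquad\text{for }|x|\ge1.
$$
\end{theorem}

The results of \cite{CS2} on minimality, stability, and one-dimensional symmetry are not treated here.

\subsection{Outline of the paper}
Section~\ref{secres} rewrites \eqref{problem} as a convolution equation and derives the regularity we need, as well as Theorem~\ref{asymp}. Section~\ref{secham} contains the basic identity, the necessity of \eqref{condG}, and uniqueness. Layers are constructed in Section~\ref{secexist}. The only fact quoted in the proof of Theorem~\ref{main} is that the fractional heat kernel is a positive probability density.

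\section{The resolvent kernel. Regularity and decay of layers}\label{secres}

If $v\in C^{1,s}(\R)$, then $|2v(x)-v(x+z)-v(x-z)|\le C|z|^{1+s}$. Since $1+s>2s$, it follows that
\begin{equation}\label{unif}
L_\delta v\to Lv\quad\text{uniformly in $\R$ as }\delta\downarrow0.
\end{equation}
For such $v$, the pointwise and distributional meanings of $Lv$ therefore agree.

Let $p_t(x)=t^{-1/(2s)}p_1(t^{-1/(2s)}x)$ be the function with Fourier transform $e^{-t|\xi|^{2s}}$. It is the density of the symmetric $2s$-stable law, and it is positive everywhere; see \cite{BG}. We have $p_1'\in L^1(\R)$, because $\xi e^{-|\xi|^{2s}}\in H^1(\R)$. Hence
\begin{equation}\label{heat}
\|p_t(\cdot+h)-p_t\|_{L^1}\le\min\{2,\,C|h|t^{-1/(2s)}\}\le C|h|^st^{-1/2}.
\end{equation}
For $\lambda>0$, put
$$
k=k_\lambda=\int_0^\infty\lambda e^{-\lambda t}p_t\,dt.
$$
This is a positive probability density with Fourier transform $\lambda/(\lambda+|\xi|^{2s})$. For $v,w\in L^\infty(\R)$,
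\begin{equation}\label{resolvent}
Lv+\lambda v=\lambda w\ \text{ in distributions}\quad\Longleftrightarrow\quad v=k*w.
\end{equation}
Indeed, for $\varphi\in C_c^\infty(\R)$ the function $\psi=L\varphi+\lambda\varphi$ is integrable and $k*\psi=\lambda\varphi$. The left side of \eqref{resolvent} says that $v*\psi=\lambda w*\varphi$ for all $\varphi$. This holds if $v=k*w$. Conversely, convolving it with $k$ gives $v*\varphi=k*w*\varphi$ for all $\varphi$.

\begin{lem}\label{reg}
Let $g:\R\times[-1,1]\to\R$ be bounded by $N>0$ and $N$-Lipschitz in each variable. Let $v:\R\to[-1,1]$ satisfy $v=k*w$, where $w(x)=g(x,v(x))$. Then:

{\rm a)} $v\in C^{1,s}(\R)$, and $|v'|\le K$ for a constant $K=K(s,\lambda,N)$.

{\rm b)} If $g$ is nondecreasing in each variable and $v$ is nondecreasing and nonconstant, then $v'>0$ in $\R$.

{\rm c)} If $w$ has a limit at $+\infty$ or at $-\infty$, then $v$ has the same limit there.
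\end{lem}

\begin{proof}
Fix $h$ and let $\omega=\|v(\cdot+h)-v\|_{L^\infty}\le2$. In the formula $v=\int_0^\infty\lambda e^{-\lambda t}p_t*w\,dt$, let the increment fall on $w$ for $t<\tau$, and on $p_t$ for $t>\tau$. By \eqref{heat},
$$
\omega\le\lambda\tau N(|h|+\omega)+CN\tau^{-1/(2s)}|h|.
$$
The choice $\tau=1/(2\lambda N)$ gives $\omega\le K|h|$. Thus $w$ is Lipschitz and $v'=k*w'$. This function is $s$-H\"older, since \eqref{heat} gives $\|k(\cdot+h)-k\|_{L^1}\le C|h|^s$.

In case b), $w'\ge0$, and $w'\not\equiv0$ because $v$ is nonconstant. So $v'=k*w'>0$. Part c) follows by dominated convergence.
\end{proof}

\begin{coro}\label{layerreg}
If $v$ is a layer solution, then $v$ is a profile, \eqref{problem} holds at every point, and $f(\pm1)=0$.
\end{coro}

\begin{proof}
Take $\lambda>\Lip f$, so that $g(r)=r+f(r)/\lambda$ is increasing. By \eqref{resolvent}, $v=k*g(v)$. Now apply Lemma~\ref{reg} and \eqref{unif}. Part c) of the lemma gives $g(\pm1)=\pm1$, that is, $f(\pm1)=0$.
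\end{proof}

The rest of this section is not used in the proof of Theorem~\ref{main}.

\begin{rema}
For $f$ as in Theorem~\ref{thmCS}, layers are of class $C^{2,\beta}$ for some $\beta>0$, as in \cite{CS2}. This follows from the linear Schauder estimate \cite[Proposition 2.8]{Si}: if $u$ is bounded, $Lu\in C^\alpha(\R)$, $0<\alpha<1$, and $\alpha+2s\in(0,2)\setminus\{1\}$, then $u\in C^{\alpha+2s}(\R)$. Apply it to $Lv'=f'(v)v'$, starting from $v'\in C^s(\R)$. Since $\gamma+2s>1$, finitely many steps give $v'\in C^{1,\beta}(\R)$.
\end{rema}

We next read off the decay of $v'$ from that of $k$, as is customary for ground states; see for instance \cite{FL}.

\begin{proof}[Proof of Theorem~\ref{asymp}]
It is classical \cite{Pol,BG} that $|x|^{1+2s}p_1(x)$ has a finite positive limit as $|x|\to\infty$. Hence $p_t(x)\asymp t\,(t^{1/(2s)}+|x|)^{-1-2s}$, and for each $\lambda>0$ we get $k_\lambda(x)\asymp|x|^{-1-2s}$ for $|x|\ge1$. By \eqref{resolvent}, for each $\lambda>0$,
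$$
v'=k_\lambda*\rho_\lambda,\qquad\text{where }\rho_\lambda=\bigl(1+f'(v)/\lambda\bigr)v'.
$$
For large $\lambda$ the continuous function $\rho_\lambda$ is positive, so $v'\ge c\,k_\lambda*1_{[-1,1]}$ with $c>0$. For small $\lambda$ it is negative outside some interval $[-R,R]$, so $v'\le C\,k_\lambda*1_{[-R,R]}$. This proves the estimate on $v'$ for large $|x|$, and then for $|x|\ge1$ since $v'$ is continuous and positive. Integration gives the estimate on $v$.
\end{proof}

\section{A Hamiltonian identity and consequences.\\ Necessity and uniqueness}\label{secham}

Let $I=(-1,1)$ and $c_s=C_s/(2s)$. For $\delta\ge0$ and $z\ne0$, define
$$
\phi_\delta(z)=c_s\,\frac{\sign z}{\max(|z|,\delta)^{2s}}.
$$
This function is odd and nonincreasing on each of the half-lines $\{z<0\}$ and $\{z>0\}$. For $\delta=0$ it is strictly decreasing on each of them, and for $\delta>0$ it is bounded. For a profile $v$ with inverse $X:I\to\R$, set
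$$
H_v(r)=c_s\int_{-1}^r\int_r^1\frac{db\,da}{(X(b)-X(a))^{2s}},\qquad-1\le r\le1.
$$
Note that $H_v(\pm1)=0$, that $H_v>0$ in $I$, and that $H_v$ does not change when $v$ is translated.

\begin{lem}\label{key}
Let $v$ be a profile with inverse $X$. For every measurable set $A\subset I$,
\begin{equation}\label{flux}
\int_A(Lv)(X(a))\,da=\lim_{\delta\downarrow0}\int_A\int_{I\setminus A}\phi_\delta\bigl(X(a)-X(b)\bigr)\,db\,da.
\end{equation}
In particular,
\begin{equation}\label{fluxH}
-\int_{-1}^r(Lv)(X(a))\,da=H_v(r)\qquad\text{for }-1\le r\le1.
\end{equation}
\end{lem}

\begin{proof}
Insert $v(x)-v(y)=\int_y^xv'(z)\,dz$ in \eqref{defL}. By Fubini's theorem on each side of $x$, followed by the substitution $b=v(z)$,
$$
L_\delta v(x)=\int_\R\phi_\delta(x-z)\,v'(z)\,dz=\int_I\phi_\delta\bigl(x-X(b)\bigr)\,db.
$$
Put $x=X(a)$ and integrate over $a\in A$. The contribution of $A\times A$ vanishes, because $\phi_\delta$ is bounded and odd. Letting $\delta\downarrow0$ and using \eqref{unif}, we obtain \eqref{flux}. For $A=(-1,r)$, monotone convergence gives \eqref{fluxH}.
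\end{proof}

\begin{propo}\label{nec}
If $v$ is a layer solution, then \eqref{ham} and \eqref{condG} hold.
\end{propo}

\begin{proof}
By Corollary~\ref{layerreg}, $G'(\pm1)=0$ and $(Lv)(X(a))=f(a)$. Thus \eqref{fluxH} reads $G-G(-1)=H_v$. This function is positive in $I$ and vanishes at $1$.
\end{proof}

\begin{propo}\label{uniq}
Any two layer solutions are translates of each other.
\end{propo}

\begin{proof}
Let $X$ and $Y$ be their inverses, and suppose that $X-Y$ is not constant. Choose $c$ strictly between two of its values. By continuity, both $A=\{a\in I:X(a)-Y(a)>c\}$ and $I\setminus A$ have positive measure.

For $a\in A$ and $b\in I\setminus A$ we have $X(a)-X(b)>Y(a)-Y(b)$, and both numbers have the sign of $a-b$. Therefore
$$
D_\delta(a,b):=\phi_\delta\bigl(Y(a)-Y(b)\bigr)-\phi_\delta\bigl(X(a)-X(b)\bigr)\ge0,
$$
and $D_\delta\to D_0>0$ pointwise as $\delta\downarrow0$. The left side of \eqref{flux} equals $\int_Af$ for both solutions. Subtracting and using Fatou's lemma, we reach the contradiction
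$$
0<\int_A\int_{I\setminus A}D_0\le\lim_{\delta\downarrow0}\int_A\int_{I\setminus A}D_\delta=0.
$$
Hence $X-Y$ is constant, which is the assertion.
\end{proof}

\section{Existence of layers. Proof of Theorem~\ref{main}}\label{secexist}

\begin{propo}\label{exist}
If \eqref{condG} holds, then \eqref{problem} has a layer solution.
\end{propo}

\begin{proof}
We may assume $G(\pm1)=0$. Fix $M>\Lip f$, and let $\lambda=2M$ and $k=k_\lambda$. For $|m|\le M$ and $|r|\le1$, define
$$
g(m,r)=r+\frac{f(r)+m-|m|\,r}{2M}.
$$
This function is nondecreasing in $m$ and in $r$. Since $f(\pm1)=0$, we have $g(m,-1)\ge-1$ and $g(m,1)\le1$, so $g$ takes values in $[-1,1]$. Moreover $|f(r)|\le(\Lip f)(1-|r|)$, and hence
\begin{equation}\label{force}
g(M,r)>r\ \text{ for }r<1,\qquad g(-M,r)<r\ \text{ for }r>-1.
\end{equation}
For $0<\e<1$, let $m_\e(x)=M\tanh(\e x)$.

\smallskip
{\it Step}~1. We construct profiles $v_\e$, with $v_\e'\le K$ for some $K$ independent of $\e$, such that
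\begin{equation}\label{tilted}
Lv_\e=f(v_\e)+m_\e-|m_\e|\,v_\e\quad\text{in }\R.
\end{equation}

The map $Tu=k*g(m_\e,u)$ sends the set of nondecreasing functions $\R\to[-1,1]$ into itself and preserves order. Its iterates starting from $u\equiv-1$ therefore increase to a function $v_\e$ in this set, and $v_\e=Tv_\e$ by dominated convergence. By \eqref{resolvent}, this is \eqref{tilted}.

Lemma~\ref{reg} applies with $N=2$. By part c), the limits $\ell^\pm=v_\e(\pm\infty)$ satisfy $\ell^\pm=g(\pm M,\ell^\pm)$, so $\ell^\pm=\pm1$ by \eqref{force}. By parts a) and b), $v_\e$ is a profile and $v_\e'\le K$.

\smallskip
{\it Step}~2. Let $X_\e$ be the inverse of $v_\e$. We claim that
\begin{equation}\label{ineq}
G(r)\le H_{v_\e}(r)=c_s\int_{-1}^r\int_r^1\frac{db\,da}{(X_\e(b)-X_\e(a))^{2s}}\qquad\text{for }r\in I.
\end{equation}

By \eqref{tilted} and \eqref{fluxH},
$$
H_{v_\e}(r)=G(r)-\int_{-1}^rq(a)\,da,\qquad q(a)=m_\e(X_\e(a))-|m_\e(X_\e(a))|\,a.
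$$
Taking $r=1$ gives $\int_{-1}^1q=0$. Since $|a|<1$, the number $q(a)$ has the sign of $X_\e(a)$. Thus $q$ is first negative and then positive. Its integral over $(-1,r)$ is therefore nonpositive for every $r$, which proves \eqref{ineq}.

\smallskip
{\it Step}~3. We let $\e\to0$. Put $x_\e=X_\e(0)$ and $u_\e=v_\e(\cdot+x_\e)$. Along a sequence $\e\to0$, we have $m_\e(x_\e)\to\mu\in[-M,M]$ and, by the Arzel\`a--Ascoli theorem, $u_\e\to v$ locally uniformly. The limit $v$ is continuous and nondecreasing, with $|v|\le1$ and $v(0)=0$. Since $|m_\e'|\le M\e$, we also have $m_\e(x+x_\e)\to\mu$ for every $x$. By dominated convergence,
\begin{equation}\label{limit}
v=k*g(\mu,v).
\end{equation}

Let $\ell$ be either of the limits $v(\pm\infty)$, and suppose that $|\ell|<1$. Given $-1<a<\ell<b<1$, there are arbitrarily long compact intervals on which $a<v<b$. On each of them $a<u_\e<b$ for small $\e$. Hence
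$$
X_\e(b)-X_\e(a)\to+\infty.
$$
Also $X_\e(b)-X_\e(a)\ge(b-a)/K$, and $(b-a)^{-2s}$ is integrable on $(-1,\ell)\times(\ell,1)$ because $2s<2$. Dominated convergence in \eqref{ineq}, with $r=\ell$, gives $G(\ell)\le0$. This contradicts \eqref{condG}. Thus $|\ell|=1$, and since $v$ is nondecreasing with $v(0)=0$, we conclude that $v(\pm\infty)=\pm1$.

Finally, letting $x\to\pm\infty$ in \eqref{limit} gives $g(\mu,\pm1)=\pm1$, that is, $\mu-|\mu|=0$ and $\mu+|\mu|=0$. Hence $\mu=0$. By \eqref{resolvent}, equation \eqref{limit} now says that $Lv=f(v)$, so $v$ is a layer solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part a) is contained in Corollary~\ref{layerreg} and Proposition~\ref{nec}, and part b) in Propositions~\ref{nec} and~\ref{exist}. The first statement of c) is Proposition~\ref{uniq}. If $f$ is odd and $v$ is a layer solution, then so is $x\mapsto-v(-x)$. Hence $-v(-x)=v(x+2x_0)$ for some $x_0$, and replacing $x$ by $x-x_0$ finishes the proof.
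\end{proof}

\end{document}
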